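\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\cW{\mathcal W}
\def\cX{\mathcal X}
\def\cD{\mathcal D}
\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\PG{{\rm PG}}
\def\Tr{{\rm Tr}}
\def\Nm{{\rm Nm}}

\title{Large symplectic partial ovoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A {\em partial ovoid} of the symplectic polar space $\cW(N-1,q)$ is a set of pairwise non-perpendicular points. Let $q=p^h$ be odd. We prove that, if $N\ge p^4$, the largest partial ovoid has size $N^{\Theta(hp)}$. Hence the $p$-rank bound of Blokhuis and Moorhouse is sharp up to an absolute constant in the exponent. If $N \le p^3$, we obtain partial ovoids of size $q^{\Omega(N^{1/3}/\log N)}$. We also construct partial ovoids of $\cW(3,q)$ of size $\Omega(q^{5/4})$ for every odd $q$, and of size $\Omega(q^{3/2})$ when $q$ is prime.
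\end{abstract}

\section{Introduction}

Let $q=p^h$, with $p$ an odd prime, and let $N$ be even. The symplectic polar space $\cW(N-1,q)$ is the geometry of a non-degenerate alternating form on $\F_q^N$. A {\em partial ovoid} is a set of its points no two of which are perpendicular. We write $\mu(N,q)$ for the largest size of a partial ovoid. Determining this number is a classical problem on polar spaces; see \cite{Th, CDPS}, and \cite{BBIR} for connections with Ramsey theory. In group-theoretic terms, $\mu(N,p)$ is the largest number of pairwise non-commuting elements in an extraspecial group of order $p^{N+1}$.

Besides the elementary inequality $\mu(N,q)\le q^{N/2}+1$, the main upper bound is the $p$-rank bound of Blokhuis and Moorhouse \cite{BM}, which gives $\mu(N,q)\le N^{h(p-1)}+1$. In high rank, the largest examples known to us are the {\em Desarguesian partial ovoids}
\begin{align*}
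\left\{v\otimes v^{q}\otimes\cdots\otimes v^{q^{t-1}} : \langle v\rangle\in\PG(1,q^t)\right\}, \qquad t \mbox{ odd},
\end{align*}
see \cite{K, C}. They have $q^t+1=N^{h\log_2 p}+1$ points, where $N=2^t$. Thus the two exponents differ by a factor of order $p/\log p$. For symmetric forms over $\F_p$ there is no such gap, as the characteristic vectors of the $(p-1)$-subsets of a set show. That example relies on the positivity of a distance, which has no alternating counterpart.

The situation in $\cW(3,q)$ is also far from understood. Tallini \cite{Ta} proved that $\mu(4,q)\le q^2-q+1$. Ceria, De Beule, Pavese and Smaldore \cite{CDPS} found examples of order $q^{3/2}$ when $q$ is a square not divisible by $3$. For $q$ prime we know of no earlier example of size $q^{1+\varepsilon}$.

Recently Pavese \cite{P} used the twisted tensor description of the Desarguesian partial ovoid of $\cW(7,q)$ to obtain large sets of points in general position. That description also enters two of our estimates for $\mu(N,q)$, which is not considered in \cite{P}. The property we need is that the form induced on a twisted tensor product is the norm of the original form. We use it in part {\em ii)} below to descend from a field to a subfield, and in part {\em v)} to supply the digits of a construction that passes from small fields to large ones. Our results are the following.

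\begin{theorem}\label{main}
There is an absolute constant $c>0$ such that the following hold for every odd prime $p$ and $q=p^h$.
\begin{enumerate}
\item[i)] If $N\ge p^4$, then $N^{ch(p-1)}\le\mu(N,q)\le N^{h(p-1)}+1$.
\item[ii)] There is a constant $\lambda_p$, independent of $h$, with $\frac{p-1}{2}\le\lambda_p\le p-1$, such that $\mu(N,q)=N^{h\lambda_p+o(1)}$ for fixed $q$ and $N\to\infty$.
\item[iii)] If $N\le p^3$, then $\mu(N,q)\ge q^{cN^{1/3}/\log N}$.
\item[iv)] $\mu(4,p)>p^{3/2}/42$.
\item[v)] $\mu(4,q)\ge \max\left\{cq^{5/4},\,(q/p)^{4/3}\right\}$.
\end{enumerate}
\end{theorem}

Two further ideas are borrowed. Restricting alternate digits is Ruzsa's method for sets without square differences \cite{R}; Hunter, Pohoata, Verstra\"ete and Zhang \cite{HPVZ} used it to obtain large point-line matchings over prime fields. We carry it out in a Heisenberg group. Comparing two words by hashing their prefixes comes from the study of the greater-than function in communication complexity; see \cite{N, ALSV}.

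In Section~\ref{bb} the problem is restated in terms of matrices and the $p$-rank bound is recalled. Section~\ref{pre} contains the twisted tensor product and the digit construction. Parts {\em iv)} and {\em v)} are proved in Section~\ref{w3}, and parts {\em i)}--{\em iii)} in Section~\ref{wn}. Logarithms are to the base $2$.

\section{Upper bounds}\label{bb}

A square matrix is {\em alternating} if it is skew-symmetric with zero diagonal. We call it {\em full} if it has no zero entry off the diagonal.

\begin{lemma}\label{gram}
$\mu(N,q)$ is the largest order of a full alternating matrix over $\F_q$ of rank at most $N$.
\end{lemma}
\begin{proof}
The Gram matrix of vectors representing a partial ovoid is such a matrix. Conversely, let $G$ be such a matrix, of order $s\ge2$. It defines an alternating form on $\F_q^s$. The quotient by the radical is a symplectic space of dimension at most $N$, so it embeds in $\F_q^N$. The images of the unit vectors have Gram matrix $G$. Since $G$ is full, they represent $s$ distinct and pairwise non-perpendicular points.
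\end{proof}

In particular $\mu(N,q)$ is non-decreasing in $N$, and $\mu(N,q)\ge\mu(2,q)=q+1$. Recall that the rank of an entrywise product of matrices is at most the product of their ranks, and that applying a field automorphism to the entries preserves the rank.

\begin{prop}[\cite{BM}]\label{upper}
$\mu(N,q)\le\binom{N+p-2}{p-1}^h+1\le N^{h(p-1)}+1$.
\end{prop}
\begin{proof}
Let $G=(g_{ij})$ be a full alternating matrix of order $s$ and rank at most $N$. There are $\binom{N+p-2}{p-1}$ monomials of degree $p-1$ in $N$ variables, so this number bounds the rank of $(g_{ij}^{p-1})$. The matrix $(g_{ij}^{q-1})$ is the entrywise product of the $h$ conjugates of $(g_{ij}^{p-1})$. It equals $J-I$, where $J$ is the all-one matrix, and so has rank at least $s-1$.
\end{proof}

\section{Preliminary results}\label{pre}

We start with the twisted tensor product. For $N=2$ it yields the Desarguesian partial ovoids.

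\begin{prop}\label{twist}
If $t$ is odd, then $\mu(N^t,q)\ge\mu(N,q^t)$.
\end{prop}
\begin{proof}
Let $G=(g_{ij})$ be a full alternating matrix over $\F_{q^t}$ of rank at most $N$, and let $\Nm$ be the norm to $\F_q$. The matrix $(\Nm(g_{ij}))$ is full and has entries in $\F_q$. It is alternating, because $\Nm(-a)=-\Nm(a)$ for odd $t$. It is the entrywise product of the $t$ conjugates of $G$, so its rank is at most $N^t$. Apply Lemma~\ref{gram}.
\end{proof}

Let $R$ be a commutative ring and let $d$ be even. On $R^d$ consider the form
\begin{align*}
\omega(u,u')=\sum_{i=1}^{d/2}\left(u_{2i-1}u'_{2i}-u_{2i}u'_{2i-1}\right).
\end{align*}
The set $H_d(R)=R^d\times R$ is a group under
\begin{align*}
(u,z)(u',z')=\left(u+u',\,z+z'+\omega(u,u')\right).
\end{align*}
For $g=(u,z)$ and $g'=(u',z')$ put
\begin{align*}
\langle g,g'\rangle=z'-z-\omega(u,u').
\end{align*}
This is the last coordinate of $g^{-1}g'$, so it is unchanged when $g$ and $g'$ are multiplied on the left by the same element. It is also the value of an alternating form on the vectors $(1,z,u)$ and $(1,z',u')$ of $R^{d+2}$. Hence the following holds.

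\begin{lemma}\label{reduce}
Let $g_1,\dots,g_s\in H_d(R)$ and let $\rho:R\to\F_q$ be a ring homomorphism. Then $\left(\rho\langle g_i,g_j\rangle\right)$ is an alternating matrix of rank at most $d+2$.
\end{lemma}

A subset of $H_d(\F_q)$ is {\em separated} if $\langle g,g'\rangle\ne0$ for any two of its distinct elements. By Lemmas~\ref{gram} and~\ref{reduce}, the size of such a set is a lower bound for $\mu(d+2,q)$.

The digits needed for Theorem~\ref{main}~{\em v)} are obtained by reading the Desarguesian partial ovoid of $\cW(7,p)$ through the trace.

\begin{lemma}\label{desarg}
Let $\Tr$ and $\Nm$ be the trace and the norm from $\F_{p^3}$ to $\F_p$. The $p^5$ elements
\begin{align*}
\left((x,x^{p^2+p}),z\right),\qquad x,z\in\F_{p^3},\quad \Tr(z)=\Nm(x),
\end{align*}
form a separated subset of $H_2(\F_{p^3})$.
\end{lemma}
\begin{proof}
Let $g,g'$ be distinct elements, given by $(x,z)$ and $(y,z')$. If $x=y$, then $\langle g,g'\rangle=z'-z\ne0$. Otherwise
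\begin{align*}
\Tr\langle g,g'\rangle=\Nm(y)-\Nm(x)-\Tr\left(xy^{p^2+p}\right)+\Tr\left(x^{p^2+p}y\right)=\Nm(y-x)\ne0,
\end{align*}
as one sees by expanding $(y-x)(y^p-x^p)(y^{p^2}-x^{p^2})$.
\end{proof}

From now on, either $R=\Z$ and $\pi\ge2$ is an integer, or $R=\F_p[X]$ and $\pi$ is an irreducible polynomial of degree $r$. For $0\ne a\in R$, let $v(a)$ be the largest $j$ such that $\pi^j$ divides $a$. Note that $a+a'\ne0$ whenever $v(a)\ne v(a')$.

A {\em set of digits} is a finite set $\cD\subset H_d(R)$ such that $\pi\nmid\langle g,g'\rangle$ for all distinct $g,g'\in\cD$. The map $\delta(u,z)=(\pi u,\pi^2z)$ is an endomorphism of $H_d(R)$, and $\langle\delta(g),\delta(g')\rangle=\pi^2\langle g,g'\rangle$. For words $w=(g_0,\dots,g_{m-1})$ and $w'$ in $\cD^m$, set
\begin{align*}
\Phi(w)=g_0\,\delta(g_1)\cdots\delta^{m-1}(g_{m-1}),\qquad F(w,w')=\langle\Phi(w),\Phi(w')\rangle.
\end{align*}
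We allow $m=0$, in which case there is a single word and $F=0$.

\begin{lemma}\label{digits}
Let $w,w'\in\cD^m$ be distinct.
\begin{itemize}
\item[i)] $F(w,w')\ne0$ and $v(F(w,w'))\in\{0,2,\dots,2m-2\}$.
\item[ii)] If $R=\Z$, and $|z'-z|\le B$ and $|\omega(u,u')|\le B$ for all $(u,z),(u',z')\in\cD$, then
\begin{align*}
|F(w,w')|\le2B\left(\frac{\pi^m-1}{\pi-1}\right)^2.
\end{align*}
\item[iii)] If $R=\F_p[X]$ and all coordinates of the digits have degree less than $r$, then $\deg F(w,w')\le2rm-2$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $k$ be the first position in which $w$ and $w'$ differ. Cancelling the common left factor gives
\begin{align*}
F(w,w')=\pi^{2k}\langle g_k\,\delta(e),\,g'_k\,\delta(e')\rangle
\end{align*}
for some $e,e'\in H_d(R)$. The coordinates of $\delta(e)$ and $\delta(e')$ are divisible by $\pi$. Hence the last factor is congruent to $\langle g_k,g_k'\rangle$ modulo $\pi$, and so it is not divisible by $\pi$. This proves {\em i)}.

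Write $g_i=(u_i,z_i)$ and $g_i'=(u_i',z_i')$. The group law gives
\begin{align*}
\Phi(w)=\Big(\sum_i\pi^iu_i,\ \sum_i\pi^{2i}z_i+\sum_{i<j}\pi^{i+j}\omega(u_i,u_j)\Big).
\end{align*}
Therefore
\begin{align*}
F(w,w')=\sum_i\pi^{2i}(z_i'-z_i)+\sum_{i<j}\pi^{i+j}\left(\omega(u_i',u_j')-\omega(u_i,u_j)\right)-\sum_{i,j}\pi^{i+j}\omega(u_i,u_j').
\end{align*}
In case {\em ii)}, the first two sums together have absolute value at most $B\left(\sum_i\pi^i\right)^2$, and so does the third. In case {\em iii)}, every term has degree at most $r(2m-2)+2r-2$.
\end{proof}

Only even values of $v$ occur in Lemma~\ref{digits}. We fill the odd ones with translates in Section~\ref{w3}, and with a second copy of $F$ in Section~\ref{wn}.

\section{Partial ovoids of $\cW(3,q)$}\label{w3}

For prime fields we take our digits from the elliptic quadric of $\PG(3,2)$, that is, the twisted tensor square of $\PG(1,4)$. It is a symplectic ovoid only because the characteristic is $2$. Lemma~\ref{digits} transfers this property to the integers.

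\begin{theorem}\label{prime}
For every odd prime $p$, there is a separated subset of $H_2(\F_p)$ of size greater than $p^{3/2}/42$.
\end{theorem}
\begin{proof}
Let $R=\Z$, $\pi=2$ and
\begin{align*}
\cD=\left\{((0,0),0),\ ((1,0),1),\ ((0,1),1),\ ((1,1),1)\right\}.
\end{align*}
Then $\langle g,g'\rangle=\pm1$ for distinct $g,g'\in\cD$, and Lemma~\ref{digits}~{\em ii)} applies with $B=1$. Let $m\ge0$ be the largest integer with $3\cdot4^m\le p$, and set
\begin{align*}
Z=\Big\{\sum_{i=0}^{m-1}\varepsilon_i2^{2i+1}:\varepsilon_i\in\{0,1\}\Big\}.
\end{align*}
If $a,a'\in Z$ are distinct, then $v(a'-a)$ is odd and $|a'-a|<4^m$.

For $(w,a)\in\cD^m\times Z$, let $g_{w,a}$ be obtained by adding $a$ to the last coordinate of $\Phi(w)$. Then
\begin{align}
\langle g_{w,a},g_{w',a'}\rangle=F(w,w')+(a'-a). \label{sum}
\end{align}
Assume $(w,a)\ne(w',a')$. The two summands are not both zero. If both are non-zero, then $v$ is even on the first and odd on the second. Hence \eqref{sum} is a non-zero integer. Its absolute value is less than $2\cdot4^m+4^m\le p$, so it is non-zero modulo $p$.

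The reductions of the elements $g_{w,a}$ are therefore distinct and form a separated set. Its size is $4^m\cdot2^m>(p/12)^{3/2}>p^{3/2}/42$.
\end{proof}

The same argument works for polynomials. Note that $r$ need not divide $h$ in the next statement.

\begin{prop}\label{extend}
Suppose that $H_d(\F_{p^r})$ has a separated subset of size $A$, and let $m=\left\lfloor\frac{h+1}{2r}\right\rfloor$. Then $H_d(\F_{q})$ has a separated subset of size at least $q\left(A/p^r\right)^m$.
\end{prop}
\begin{proof}
Let $R=\F_p[X]$ and identify $\F_{p^r}$ with $R/(\pi)$. Lifting the coordinates of the given set to polynomials of degree less than $r$, we get a set of digits $\cD$ of size $A$.

Every polynomial has a unique expansion $\sum_ja_j\pi^j$ with $\deg a_j<r$, and the $a_j$ depend $\F_p$-linearly on it. Let $Z$ be the space of polynomials of degree less than $h$ with $a_0=a_2=\dots=a_{2m-2}=0$. Then $|Z|\ge p^{h-rm}$, and $v(a)\notin\{0,2,\dots,2m-2\}$ for $0\ne a\in Z$.

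Define $g_{w,a}$ as in the previous proof. By Lemma~\ref{digits}~{\em i)}, the polynomial \eqref{sum} is non-zero whenever $(w,a)\ne(w',a')$. By Lemma~\ref{digits}~{\em iii)} and the inequality $2rm-2<h$, its degree is less than $h$. So it does not vanish at an element $\theta$ with $\F_q=\F_p(\theta)$. Substituting $X=\theta$ gives a separated set of size $A^m|Z|$.
\end{proof}

\begin{theorem}\label{allq}
For every odd $q=p^h$ we have $\mu(4,q)\ge(q/p)^{4/3}$ and $\mu(4,q)\ge42^{-8}q^{5/4}$.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{extend} to the set of Lemma~\ref{desarg}. Here $r=3$, $A=p^5$ and $m\ge(h-4)/6$. Hence
\begin{align*}
\mu(4,q)\ge qp^{2m}\ge p^{4(h-1)/3}=(q/p)^{4/3}.
\end{align*}
If $h\ge16$, this is at least $q^{5/4}$. If $h\le15$, apply Proposition~\ref{extend} to the set of Theorem~\ref{prime}. Now $r=1$ and $h/2\le m\le8$, so
\begin{align*}
\mu(4,q)\ge q\left(\sqrt p/42\right)^m\ge42^{-8}q^{5/4}. &\qedhere
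\end{align*}
\end{proof}

Theorems~\ref{prime} and~\ref{allq} give parts {\em iv)} and {\em v)} of Theorem~\ref{main}.

\section{Partial ovoids in high rank}\label{wn}

We first show that doubling the dimension allows us to enlarge the field with no loss in the exponent.

\begin{prop}\label{double}
If $s\ge1$ and $r(s+1)\le h+1$, then $\mu(2d+4,p^h)\ge\mu(d,p^r)^s$. In particular,
\begin{align}
\mu(2d+4,p^h)\ge\mu(d,p)^h. \label{power}
\end{align}
\end{prop}
\begin{proof}
Let $R=\F_p[X]$ and $\F_{p^r}=R/(\pi)$. Represent a largest partial ovoid of $\cW(d-1,p^r)$ by vectors $u\in R^d$ whose coordinates have degree less than $r$. The elements $(u,0)$ form a set of digits $\cD$ of size $\mu(d,p^r)$.

Put $m_1=\lceil s/2\rceil$ and $m_2=\lfloor s/2\rfloor$. Consider the alternating matrix indexed by $\cD^{m_1}\times\cD^{m_2}$ with entries
\begin{align*}
F(w_1,w_1')+\pi F(w_2,w_2').
\end{align*}
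Off the diagonal the two summands are not both zero. If both are non-zero, then $v$ is even on the first and odd on the second. So the matrix is full. Its entries have degree at most
\begin{align*}
\max\{2rm_1-2,\ 2rm_2+r-2\}=r(s+1)-2<h.
\end{align*}
Hence it remains full after substituting for $X$ an element of degree $h$ over $\F_p$. By Lemma~\ref{reduce}, applied to each summand, the resulting matrix has rank at most $2(d+2)$. The first claim follows from Lemma~\ref{gram}. Taking $r=1$ and $s=h$ gives \eqref{power}.
\end{proof}

Next we need many integer vectors whose mutual products are small and non-zero. To a binary word we attach a vector in such a way that the sign of the product records the lexicographic order.

\begin{lemma}\label{hash}
Let $b,k$ be positive integers and $d=6b^3k^22^k$. There is a set of $2^{bk-1}$ vectors of $\Z^d$ such that $0<|\omega(u,u')|<2b$ for any two distinct members $u,u'$.
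\end{lemma}
\begin{proof}
Put $L=bk$ and $M=3L\cdot2^k$, so that $d=2LbM$. Label a symplectic basis of $\Z^d$ as
\begin{align*}
e^0_{j,i,n},\ e^1_{j,i,n},\qquad 1\le j\le L,\quad 1\le i\le b,\quad 1\le n\le M,
\end{align*}
where $\omega(e^0_{j,i,n},e^1_{j,i,n})=1$ and different pairs are perpendicular. Choose functions $\varphi_{j,i}:\{0,1\}^{j-1}\to\{1,\dots,M\}$ independently and uniformly at random. For $x\in\{0,1\}^L$, write $x_{<j}=(x_1,\dots,x_{j-1})$ and set
\begin{align*}
u(x)=\sum_{j=1}^L\sum_{i=1}^b e^{x_j}_{j,\,i,\,\varphi_{j,i}(x_{<j})}.
\end{align*}
Then
\begin{align}
\omega(u(x),u(y))=\sum_{j=1}^L(y_j-x_j)\,\left|\{i:\varphi_{j,i}(x_{<j})=\varphi_{j,i}(y_{<j})\}\right|. \label{lex}
\end{align}

Let $x\ne y$, and let $j_0$ be the first position in which they differ. The terms of \eqref{lex} with $j<j_0$ vanish, and the term with $j=j_0$ equals $\pm b$. The sum of the other terms has absolute value at most
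\begin{align*}
Y(x,y)=\left|\{(j,i):j>j_0,\ \varphi_{j,i}(x_{<j})=\varphi_{j,i}(y_{<j})\}\right|.
\end{align*}
Thus $0<|\omega(u(x),u(y))|<2b$ whenever $Y(x,y)<b$.

For $j>j_0$ the prefixes $x_{<j}$ and $y_{<j}$ are distinct. So $Y(x,y)$ counts the occurrences among at most $Lb$ independent events, each of probability $1/M$. Consequently
\begin{align*}
\Pr\left(Y(x,y)\ge b\right)\le\binom{Lb}{b}M^{-b}\le\left(\frac{3L}{M}\right)^b=2^{-L}.
\end{align*}
The expected number of unordered pairs $\{x,y\}$ with $Y(x,y)\ge b$ is therefore less than $2^{L-1}$. Fix functions for which there are fewer than $2^{L-1}$ such pairs, and delete one word from each pair. At least $2^{L-1}$ words remain. Their vectors are distinct, since their products are non-zero.
\end{proof}

Take $b=(p-1)/2$ and reduce modulo $p$. By Lemma~\ref{gram} we get
\begin{align}
\mu\left(6b^3k^22^k,\,p\right)\ge2^{bk-1},\qquad b=\frac{p-1}{2},\quad k\ge1. \label{basic}
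\end{align}

\begin{theorem}\label{order}
There is an absolute constant $c>0$ such that $\mu(N,q)\ge N^{ch(p-1)}$ whenever $N\ge p^4$.
\end{theorem}
\begin{proof}
If $N<2^{144}$, then $p$ is bounded as well, and the claim follows from $\mu(N,q)>p^h$ for small enough $c$. So assume $N\ge2^{144}$ and let $k=\lfloor\frac18\log N\rfloor-1$. Then $k\ge\frac19\log N\ge2$.

With $b=(p-1)/2$ and $d=6b^3k^22^k$, the inequality $k^2\le2^{k+1}$ gives
\begin{align*}
2d+4\le2p^3k^22^k\le p^3\,2^{2k+2}\le p^3N^{1/4}\le N.
\end{align*}
By \eqref{power} and \eqref{basic},
\begin{align*}
\mu(N,q)\ge2^{h(bk-1)}\ge2^{hbk/2}\ge N^{h(p-1)/36}. &\qedhere
\end{align*}
\end{proof}

Together with Proposition~\ref{upper}, this proves Theorem~\ref{main}~{\em i)}. For part {\em ii)} we alternate between enlarging the field by digits and descending by the twisted tensor product.

\begin{theorem}\label{limit}
Let $\lambda_p=\limsup_{N\to\infty}\log\mu(N,p)/\log N$. Then $\frac{p-1}{2}\le\lambda_p\le p-1$, and for every $q=p^h$,
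\begin{align*}
\lim_{N\to\infty}\frac{\log\mu(N,q)}{\log N}=h\lambda_p.
\end{align*}
\end{theorem}
\begin{proof}
The bounds on $\lambda_p$ follow from \eqref{basic}, with $k\to\infty$, and from Proposition~\ref{upper}.

Fix an even $d$. For large $N$, let $t$ be the largest odd integer with $(2d+4)^t\le N$. By Proposition~\ref{twist} and \eqref{power},
\begin{align*}
\mu(N,q)\ge\mu(2d+4,q^t)\ge\mu(d,p)^{ht}.
\end{align*}
Since $N<(2d+4)^{t+2}$, we obtain
\begin{align*}
\liminf_{N\to\infty}\frac{\log\mu(N,q)}{\log N}\ge h\,\frac{\log\mu(d,p)}{\log(2d+4)}.
\end{align*}
Along a suitable sequence $d\to\infty$, the right-hand side tends to $h\lambda_p$.

Conversely, fix an odd $t\ge2h$ and put $s=\lfloor(t+1)/h\rfloor-1\ge1$. Since $h(s+1)\le t+1$, Propositions~\ref{double} and~\ref{twist} give
\begin{align*}
\mu(N,q)^s\le\mu(2N+4,p^t)\le\mu\left((2N+4)^t,p\right).
\end{align*}
Hence $\limsup_{N\to\infty}\log\mu(N,q)/\log N\le t\lambda_p/s$. Finally, $t/s\to h$ as $t\to\infty$.
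\end{proof}

When $p$ is large compared with $N$, the vectors of Lemma~\ref{hash} are used as integer digits. This gives Theorem~\ref{main}~{\em iii)}.

\begin{theorem}\label{largep}
If $b\ge2$ and $p\ge2b$, then
\begin{align*}
\mu(24b^3+8,\,q)\ge q^{\frac{b-1}{4\log(2b)}}.
\end{align*}
In particular, $\mu(N,q)\ge q^{cN^{1/3}/\log N}$ for $N\le p^3$, where $c>0$ is an absolute constant.
\end{theorem}
\begin{proof}
Lemma~\ref{hash} with $k=1$ gives $A=2^{b-1}$ vectors $u\in\Z^d$, where $d=12b^3$. Put $\pi=2b\ge4$. We claim that
\begin{align}
\mu(d+2,p)\ge A^{\frac{\log p}{4\log\pi}}=p^{\frac{b-1}{4\log(2b)}}. \label{claim}
\end{align}
If $p<\pi^2$, reducing the vectors modulo $p$ gives $\mu(d,p)\ge A$, which implies \eqref{claim}.

If $p\ge\pi^2$, let $m\ge1$ be the largest integer with $\pi^{2m}\le p$. Then $m\ge\log p/(4\log\pi)$. The elements $(u,0)$ form a set of digits, and Lemma~\ref{digits}~{\em ii)} applies with $B=\pi-1$. Thus, for distinct words of length $m$,
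\begin{align*}
0<|F(w,w')|<\frac{2\pi^{2m}}{\pi-1}<p.
\end{align*}
By Lemmas~\ref{gram} and~\ref{reduce} we get $\mu(d+2,p)\ge A^m$, and \eqref{claim} follows. The first assertion is now a consequence of \eqref{power}.

For the second, let $256\le N\le p^3$ and take $b=\lfloor(N/32)^{1/3}\rfloor$. Then $b\ge2$, $2b<p$ and $24b^3+8\le N$, so the first assertion applies. For $N<256$ it is enough to use $\mu(N,q)>q$.
\end{proof}

\section{Conclusion}

For $q=p^h$ odd we have obtained:
\begin{enumerate}
\item[{\em i)}] the order of magnitude of $\log\mu(N,q)$, namely $hp\log N$, whenever $N\ge p^4$;
\item[{\em ii)}] the existence of a growth exponent $\lambda_p$ depending only on the characteristic, and its value to within a factor of $2$;
\item[{\em iii)}] partial ovoids of size $q^{\Omega(N^{1/3}/\log N)}$ when $N\le p^3$;
\item[{\em iv)}] partial ovoids of $\cW(3,q)$ of size $\Omega(q^{5/4})$ for every $q$, and of size $\Omega(q^{3/2})$ for $q$ prime.
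\end{enumerate}
We have not determined $\lambda_p$ exactly. For $p\in\{3,5\}$ the Desarguesian bound $\lambda_p\ge\log p$ is still better than $\lambda_p\ge(p-1)/2$. The bounds in {\em iii)} and {\em iv)} do not meet the known upper bounds, and for the square orders covered in \cite{CDPS} the examples given there are larger than ours. It remains open whether $\lambda_p=p-1$, and whether $\log_q\mu(N,q)$ grows linearly with $N$ in large characteristic.

\end{document}
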